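\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\declaretheorem{theorem}
\declaretheorem{lemma}
\declaretheorem{corollary}
\declaretheorem{definition}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\MEq}{\textup{ME$q$C}}
\newcommand{\MEtwo}{\textup{ME2C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cp}{cp}

\title{The Kernelization Complexity of Maximum Edge $q$-Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge $q$-coloring of a graph assigns colors to the edges so that at most $q$ colors meet at each vertex.
Maximum edge $q$-coloring (\MEq) asks whether such a coloring can use $k$ colors.
For $q=2$, Goyal, Kamat and Misra gave a kernel of exponential size and an algorithm with parameter dependence $k^{O(k)}$, and they asked whether a polynomial kernel exists.
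We show that there is none, for any $q\ge 2$, unless $\mathsf{coNP}\subseteq\mathsf{NP}/\mathrm{poly}$.
Under a non-uniform, nondeterministic version of the Exponential Time Hypothesis, the optimal kernel size is $2^{\Theta(k)}$.
In contrast, every graph can be normalized to size $k^{O(1/\eps)}$ if we give up an $\eps$-fraction of the colors.
We also solve \MEtwo{} in single-exponential time, which answers a second question of Goyal et al., and we prove that \MEq{} is $\mathsf{NP}$-hard on planar graphs, which answers a question of Dvo\v{r}\'ak and Lahiri.
\end{abstract}

\section{Introduction}

Let $q\ge 2$ be a fixed integer and let $G$ be a simple, undirected graph.
A map $\chi\colon E(G)\to\mathbb N$ is an \emph{edge $q$-coloring} if the edges at each vertex have at most $q$ different colors.
We write $\opt(G)$ for the largest number of colors that an edge $q$-coloring of $G$ can use.
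An instance of \emph{maximum edge $q$-coloring} (\MEq) is a pair $(G,k)$, and the question is whether $\opt(G)\ge k$.

The number $\opt(G)$ is the anti-Ramsey number of the star $K_{1,q+1}$ in $G$, a notion that goes back to Erd\H{o}s, Simonovits and S\'os~\cite{ESS}.
It also counts the channels that a wireless mesh network can use when every node has $q$ radios~\cite{RGC}.

We study how far an instance can be simplified in polynomial time.
A \emph{kernel} of size $f(k)$ is a polynomial-time algorithm that turns $(G,k)$ into an equivalent instance with at most $f(k)$ bits.
If the output may be an instance of any fixed language, the algorithm is called a \emph{compression}.
Lower bounds for compressions therefore apply to kernels.

\subsection{Previous Work}

Feng et al.~\cite{FZW} gave a matching-based $2$-approximation for \MEtwo.
Adamaszek and Popa~\cite{AP} proved that \MEq{} is $\mathsf{NP}$-hard for every $q\ge2$, and that ratios below $1+1/q$ are Unique Games hard.
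M\"omke, Popa, Roshany-Tabrizi, Ruderer and Vincze~\cite{MPRRV} obtained the ratio $1.5$ for \MEtwo{} on subcubic and on claw-free graphs, and $1.625$ on graphs with a perfect matching.
They apply modifications that preserve the optimum until the graph is \emph{normalized}, and then they count the colors of the normalized graph.
We borrow their terminology, and two of our modifications resemble their treatment of leaves.

The parameterized study of the problem is due to Goyal, Kamat and Misra~\cite{GKM}.
They solved \MEtwo{} in time $k^{O(k)}|V(G)|^{O(1)}$ and gave a kernel of exponential size.
They asked whether there is a polynomial kernel, whether $k^{O(k)}$ can be replaced by $2^{O(k)}$, and whether the problem is tractable when parameterized above the size $\nu(G)$ of a maximum matching.
Mathew, Panolan and Seshikanth~\cite{MPS} showed that the last version is $\mathsf{W}[1]$-hard.
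They also gave an algorithm for bounded treewidth, which yields the dependence $k^{O(k)}$ for every fixed $q$.
To our knowledge, the first two questions have remained open.

Dvo\v{r}\'ak and Lahiri~\cite{DL} designed a PTAS for graphs that exclude a fixed minor.
They proved $\mathsf{NP}$-hardness for graphs that become planar after the deletion of one vertex, and they asked about the complexity on planar graphs.

\subsection{Our results}

Our main result settles the kernelization question.
Its second part uses the following version of the Exponential Time Hypothesis (ETH), in the style of Carmosino et al.~\cite{CGIMPS}.
The \emph{non-uniform nondeterministic ETH} states that, for some $\delta>0$, the unsatisfiable $3$-CNF formulas on $n$ variables cannot be recognized by nondeterministic circuits of size $O(2^{\delta n})$.

\begin{restatable}{theorem}{nokernel}\label{thm:kernel}
For every $q\ge 2$, \MEq{} has a kernel of size $2^{O(k)}$. Even on connected bipartite graphs,
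\begin{enumerate}
\item[(a)] it has no compression of polynomial size unless $\mathsf{coNP}\subseteq\mathsf{NP}/\mathrm{poly}$, and
\item[(b)] it has no compression of size $2^{o(k)}$ unless the non-uniform nondeterministic ETH fails.
\end{enumerate}
\end{restatable}

The obstacle disappears if the modifications may lose a few colors.

\begin{restatable}{theorem}{lossy}\label{thm:lossy}
Fix $q\ge2$ and $0<\eps<1$. Given $G$, we can compute in polynomial time an induced subgraph $G'$ with $(2\,\opt(G))^{O(1/\eps)}$ vertices such that $\opt(G')\ge(1-\eps)\opt(G)$ and every edge $q$-coloring of $G'$ can be extended to $G$ in polynomial time.
\end{restatable}

Since $\nu(G)\le \opt(G)\le 2q\,\nu(G)$, this is a polynomial-size approximate kernelization scheme in the sense of Lokshtanov et al.~\cite{LPRS}.
We next answer the question about the running time.

\begin{restatable}{theorem}{singleexp}\label{thm:fpt}
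\MEtwo{} can be solved deterministically in time $2^{O(k)}|V(G)|^{O(1)}$. Unless ETH fails, it cannot be solved in time $2^{o(k)}|V(G)|^{O(1)}$.
\end{restatable}

This algorithm needs $q=2$, and we do not obtain a single-exponential bound for larger $q$.
Finally, one of our modifications helps to settle the planar case.

\begin{restatable}{theorem}{planar}\label{thm:planar}
For every $q\ge2$, \MEq{} is $\mathsf{NP}$-hard on planar graphs of maximum degree $q+1$.
\end{restatable}

The first three theorems come from one observation.
If $\nu(G)<k$, then $G$ has a vertex cover of size $O(k)$, and a vertex outside the cover has two roles.
It \emph{restricts} the colors of its neighbors, and it may \emph{host} a color that occurs nowhere else.
Polynomially many vertices suffice to express all restrictions.
Hosting is different.
A vertex of the cover gains a color if \emph{some} neighbor has a color to spare, and this depends on \emph{all} other neighbors of that neighbor.
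Such a condition is a formula in disjunctive normal form (DNF), and its terms do not add to the number of colors.
We make this precise as follows.

\begin{restatable}{lemma}{dnf}\label{lem:dnf}
Let $\psi_1,\dots,\psi_m$ be DNF formulas over $n$ variables, each with at least one term.
In polynomial time we can construct a connected bipartite graph $G$ and a number $k=O(n+m)$, depending only on $n$, $m$ and $q$, such that $\opt(G)\ge k$ if and only if $\psi_1\wedge\dots\wedge\psi_m$ is satisfiable.
For $q=2$ we have $k=\nu(G)+2$.
\end{restatable}

The construction depends on keeping two widely used colors apart.
Merging all widely used colors costs only an $\eps$-fraction of the optimum.
After this merge, hosting is described by polynomials of bounded degree, and Theorem~\ref{thm:lossy} follows by linear algebra.

Section~\ref{sec:mod} introduces the exact modifications.
Section~\ref{sec:lower} proves Lemma~\ref{lem:dnf} and Theorem~\ref{thm:kernel}.
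Sections~\ref{sec:lossy}, \ref{sec:fpt} and~\ref{sec:planar} prove Theorems~\ref{thm:lossy}, \ref{thm:fpt} and~\ref{thm:planar}, respectively.

\section{The Modifications}\label{sec:mod}

Constants in the $O$-notation may depend on $q$, and all input graphs have at least one edge.
A vertex $v$ \emph{sees} the colors of its edges.
We write $\chi(v)$ for the set of these colors and $|\chi|$ for the total number of colors.

It is convenient to allow \emph{capacities} $g\colon V(G)\to\{1,\dots,q\}$.
A coloring of $(G,g)$ is \emph{feasible} if $|\chi(v)|\le g(v)$ for all $v$, and $\opt(G,g)$ is the largest number of colors in a feasible coloring.
If no capacities are mentioned, they all equal $q$.
\emph{Merging} two colors into one preserves feasibility and loses exactly one color.
A \emph{character graph} of $\chi$ consists of one edge of each color~\cite{FZW}.

Let $A$ be the set of endpoints of a maximum matching, and put $B:=V(G)\setminus A$ and $r:=q|A|$.
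We may give each matching edge its own color and all other edges one further color.
Moreover, $A$ is a vertex cover, so every color is seen in $A$.
Hence
\begin{equation}\label{eq:matching}
\nu(G)\le\opt(G)\le r=2q\,\nu(G).
\end{equation}
When we delete vertices of $B$, we keep $A$ and $r$ fixed. The bound $\opt\le r$ then remains true.

The next definition adds an offset to the equivalent pairs of~\cite{MPRRV}.

\begin{definition}
A modification that turns an instance $I$ into $I'$ is \emph{valid with offset $d$} if $\opt(I)=\opt(I')+d$ and every feasible coloring $\chi'$ of $I'$ can be turned in polynomial time into a feasible coloring of $I$ with at least $|\chi'|+d$ colors.
\end{definition}

\paragraph*{Modification 1: Absorb pendant vertices.}
If a leaf $u$ is adjacent to a vertex $v$ with $g(v)\ge2$, delete $u$ and decrease $g(v)$ by one.

This is a version with capacities of the fact that pendant edges may be given unique colors~\cite{MPRRV}.
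Leaves are also used to simulate capacities in~\cite{AP,DL}.

\paragraph*{Modification 2: Avoid large classes of twins.}
Suppose that all capacities equal $q$.
If more than $r$ vertices of $B$ have the same neighborhood, delete one of them.

This resembles the rule of~\cite{MPRRV} for leaves with a common neighbor.
A rule of this kind also underlies the kernel of~\cite{GKM}.

\begin{lemma}\label{lem:valid}
Modification~1 is valid with offset $1$, and Modification~2 is valid with offset $0$.
\end{lemma}

\begin{proof}
\emph{Modification 1.}
A feasible coloring of the new instance extends to the old one by giving $uv$ a new color.
Conversely, take a feasible coloring of the old instance, and consider the edges at $v$ other than $uv$.
If they have fewer than $g(v)$ colors, we delete $u$ and lose at most one color.
Otherwise they have exactly $g(v)\ge 2$ colors, and the color of $uv$ is among them.
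Then deleting $u$ loses nothing, and merging two colors of $v$ loses one.

\emph{Modification 2.}
Let $b$ be the deleted vertex.
A coloring of $G-b$ extends to $G$ by copying the colors from a twin of $b$, and it remains feasible.
Conversely, a character graph of an optimal coloring of $G$ has at most $r$ edges, so it touches at most $r$ vertices of $B$.
Some vertex $b'$ in the twin class of $b$ is untouched.
Thus $G-b'$ keeps all colors, and it is isomorphic to $G-b$.
\end{proof}

\paragraph*{Normalized Graph.}
We call $G$ \emph{normalized} if Modification~2 does not apply.
Every graph can be normalized in polynomial time, and a normalized graph has at most
\begin{equation}\label{eq:size}
|A|+r\,2^{|A|}
\end{equation}
vertices.

We close the section with the reason why restrictions are local.
A \emph{hitting set} of a family is a set that meets every member.
The lemma is a weak algorithmic form of a theorem of Bollob\'as~\cite{Bol}.

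\begin{lemma}\label{lem:helly}
Let $0\le c\le q$, and let $\mathcal F$ be a family of nonempty sets of size at most $q$.
In polynomial time we can find either a hitting set of size at most $c$, or a subfamily with at most $1+q+\dots+q^c$ members that has no such hitting set.
\end{lemma}

\begin{proof}
If $\mathcal F$ is empty, return the empty hitting set.
Otherwise pick $P\in\mathcal F$. If $c=0$, return the subfamily $\{P\}$.
If $c>0$, then for each $x\in P$ recurse with $c-1$ on the members that avoid $x$.
If some call returns a hitting set, add $x$ to it and return the result.
Otherwise return $P$ together with all returned subfamilies.
A hitting set of size at most $c$ for this subfamily would contain some $x\in P$.
Its other elements would hit the subfamily returned for $x$, which is impossible.
\end{proof}

\section{A lower bound on the size of a kernel}\label{sec:lower}

We first build an instance with capacities in which the colors are easy to count.
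Then we apply Modification~1 backwards.

\subsection{Preparing the instance}

Let $\psi_1,\dots,\psi_m$ be as in Lemma~\ref{lem:dnf}, and regard each term as a set of literals.
Let $U$ consist of the $2n$ literals and two further elements $\top$ and $\bot$.
We define $\mu:=3n+m$ families $\mathcal F_1,\dots,\mathcal F_\mu$ of subsets of $U$:
\begin{enumerate}
\item[(i)] for each literal $\lambda$, the family $\{\{\lambda,\top\},\{\lambda,\bot\}\}$;
\item[(ii)] for each variable $x$, the family $\{\{x,\bot\},\{\bar x,\bot\}\}$;
\item[(iii)] for each formula $\psi_j$, the family $\{\tau\cup\{\top\}\mid \tau\text{ is a term of }\psi_j\}$.
\end{enumerate}

\begin{definition}
A \emph{good split} is a partition of $U$ into two nonempty parts such that each family $\mathcal F_j$ has a member that lies inside one of the parts.
\end{definition}

\begin{lemma}\label{lem:split}
A good split exists if and only if $\psi_1\wedge\dots\wedge\psi_m$ is satisfiable.
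\end{lemma}

\begin{proof}
Given a satisfying assignment, put $\top$ and the true literals into one part, and $\bot$ and the false literals into the other. This split is good.

Conversely, consider a good split.
If $\top$ and $\bot$ were in the same part, then by (i) all literals would be in that part, and the other part would be empty.
So they are in different parts.
By (ii), the part of $\top$ contains no pair of complementary literals.
Hence some assignment makes all literals of this part true.
By (iii), this assignment satisfies a term of every $\psi_j$.
\end{proof}

Let $Y$ be a set of $q-2$ new elements. The instance $(G_0,g)$ has the following vertices:
\begin{itemize}
\item the elements of $U\cup Y$ and a vertex $w$, each with capacity $1$;
\item vertices $z$ and $a_1,\dots,a_\mu$, each with capacity $2$;
\item for each $j\le\mu$ and each $S\in\mathcal F_j$, a vertex $b_{j,S}$ with capacity $q$.
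\end{itemize}
Its edges are given by the neighborhoods
\[
N(z)=U,\qquad N(w)=\{\top,a_1,\dots,a_\mu\},\qquad N(b_{j,S})=\{a_j\}\cup S\cup Y .
\]
The graph $G_0$ is connected and bipartite, with $U\cup Y\cup\{a_1,\dots,a_\mu\}$ as one side.

\begin{lemma}\label{lem:count}
We have $\opt(G_0,g)\ge q+\mu$ if and only if a good split exists.
\end{lemma}

\begin{proof}
Suppose that there is a good split.
Color the edges at a vertex of $U$ red if the vertex is in the part of $\top$, and blue otherwise.
Color all edges at $w$ red, which agrees with the color of $w\top$.
For each $y\in Y$, give the edges at $y$ one new color.
For each $j$, choose a set $S_j\in\mathcal F_j$ inside one part, and give $a_jb_{j,S_j}$ a new color.
Color all other edges $a_jb_{j,S}$ red.

The vertices of capacity $1$ see one color each, and $z$ and the vertices $a_j$ see two.
The vertex $b_{j,S_j}$ sees the $q-2$ colors of $Y$, its new color, and only one of red and blue.
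Any other vertex $b_{j,S}$ sees at most red, blue and the colors of $Y$.
So the coloring is feasible, and it has $2+(q-2)+\mu$ colors.

Conversely, let $\chi$ be feasible with at least $q+\mu$ colors.
Each vertex of $U\cup Y$ sees exactly one color. Call these colors \emph{basic}.
The vertex $z$ sees all colors of $U$, so $U$ has at most two colors and there are at most $q$ basic colors.
All edges at $w$ have the color of $\top$, so every $a_j$ sees a basic color and at most one non-basic color.
A non-basic color can only occur on edges of the form $a_jb_{j,S}$.
Thus there are at most $\mu$ non-basic colors.

Both bounds must be tight.
Therefore $U$ has exactly two colors, $Y$ has $q-2$ further colors, and for every $j$ some edge $a_jb_{j,S}$ has a non-basic color.
The vertex $b_{j,S}$ sees this color and the $q-2$ colors of $Y$.
It can see only one more color, so all vertices of $S$ have the same color.
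Hence the two colors of $U$ define a good split.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:dnf}}

\dnf*

\begin{proof}
Obtain $G$ from $G_0$ by attaching $q-g(v)$ leaves to each vertex $v$.
The vertices $b_{j,S}$ receive none, so the number of new leaves is
\[
p=(q-1)(|U|+|Y|+1)+(q-2)(\mu+1).
\]
Put $k:=p+q+\mu$.
Applying Modification~1 to the new leaves turns $G$ into $(G_0,g)$.
By Lemma~\ref{lem:valid}, $\opt(G)=\opt(G_0,g)+p$.
Lemmas~\ref{lem:split} and~\ref{lem:count} now give the equivalence.

Let $q=2$.
Then $U\cup\{w,a_1,\dots,a_\mu\}$ is a vertex cover of size $p+\mu$.
The $p$ new pendant edges and one edge $a_jb_{j,S}$ for each $j$ form a matching of the same size.
So $k=\nu(G)+2$.
\end{proof}

A clause is a DNF formula, so Lemma~\ref{lem:dnf} is in particular a reduction from $3$-SAT.
This strengthens the $\mathsf W[1]$-hardness result of~\cite{MPS}.

\begin{corollary}
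For $q=2$, deciding whether $\opt(G)\ge\nu(G)+2$ is $\mathsf{NP}$-hard.
\end{corollary}

The constant is best possible, since $\opt(G)\ge\nu(G)+1$ for every connected graph with at least three vertices.

\subsection{The proof of Theorem~\ref{thm:kernel}}

An \emph{$(n,m)$-formula} is a $3$-CNF formula on $x_1,\dots,x_n$ with exactly $m$ clauses, each with three literals, where repetitions are allowed.
We combine many such formulas into one graph.
Naming instances by binary codes is a standard device, see for example~\cite{DLS}.

\begin{lemma}\label{lem:or}
Given $2^\ell$ many $(n,m)$-formulas, we can construct in polynomial time a connected bipartite graph $G$ and a number $k(n,m,\ell)=O(n+m+\ell)$ such that $\opt(G)\ge k(n,m,\ell)$ if and only if at least one of the formulas is satisfiable.
\end{lemma}

\begin{proof}
Index the formulas as $\varphi_i$ with $i\in\{0,1\}^\ell$, and let $C_{i,j}$ be the $j$-th clause of $\varphi_i$.
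Introduce variables $y_1,\dots,y_\ell$, and let $\gamma_i$ be the term that is true exactly when $y=i$.
For $j\le m$ put
\[
\psi_j:=\bigvee_{i}\ \bigvee_{\lambda\in C_{i,j}}(\gamma_i\wedge\lambda).
\]
If we fix $y=i$, then $\psi_j$ becomes $C_{i,j}$.
So $\psi_1\wedge\dots\wedge\psi_m$ is satisfiable if and only if some $\varphi_i$ is.
Now apply Lemma~\ref{lem:dnf}.
\end{proof}

The next lemma is the argument of Fortnow and Santhanam~\cite{FS}.
We include the proof because we need it for exponentially many formulas.

\begin{lemma}\label{lem:fs}
Suppose that \MEq{} on connected bipartite graphs has a compression of size $f(k)$.
If $t:=2^\ell>f(k(n,m,\ell))$, then a nondeterministic circuit of size $(tnm)^{O(1)}$ recognizes the unsatisfiable $(n,m)$-formulas.
The exponent does not depend on $n$, $m$ or $\ell$.
\end{lemma}

\begin{proof}
Let $L$ be the target language of the compression.
Lemma~\ref{lem:or} followed by the compression maps every $t$-tuple of formulas to one of fewer than $2^t$ strings.
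The string is in $L$ if and only if the tuple contains a satisfiable formula.

Let $X$ be a nonempty set of unsatisfiable formulas.
Some string $\sigma\notin L$ is the image of at least $(|X|/2)^t$ tuples from $X^t$.
At least $|X|/2$ formulas of $X$ occur in these tuples.
We start with the set of all unsatisfiable $(n,m)$-formulas, choose such a string, remove the formulas that occur, and repeat.
There are at most $(2n)^{3m}$ formulas.
So we obtain a list of $O(m\log(2n))$ strings outside $L$ such that every unsatisfiable formula occurs in a tuple whose image is on the list.

On input $\varphi$, the circuit guesses a $t$-tuple that contains $\varphi$, computes its image, and accepts if the image is on the list.
If $\varphi$ is satisfiable, the image is in $L$, so no guess is accepted.
\end{proof}

We also use the sparsification lemma of Impagliazzo, Paturi and Zane~\cite{IPZ}.
For every $\eta>0$ there is an integer $c_\eta$ such that a $3$-CNF formula on $n$ variables can be rewritten, in time $2^{\eta n}n^{O(1)}$, as a disjunction of at most $2^{\eta n}$ many $3$-CNF formulas on the same variables with at most $c_\eta n$ clauses each.
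After padding with tautologies, these are $(n,c_\eta n)$-formulas.

\nokernel*

\begin{proof}
If $\nu(G)\ge k$, then $(G,k)$ is a yes-instance by~\eqref{eq:matching}.
Otherwise $|A|<2k$, and normalizing $G$ gives a kernel of size $2^{O(k)}$ by Lemma~\ref{lem:valid} and~\eqref{eq:size}.

(a) Suppose that there is a compression of size $f(k)=O(k^d)$.
Put $\ell:=\lceil(d+1)\log_2(n+m)\rceil$.
Then $k(n,m,\ell)=O(n+m)$, so $2^\ell>f(k(n,m,\ell))$ whenever $n+m$ is large enough.
By Lemma~\ref{lem:fs}, unsatisfiability has nondeterministic circuits of polynomial size.
Thus $\mathsf{coNP}\subseteq\mathsf{NP}/\mathrm{poly}$.

(b) Suppose that there is a compression of size $f(k)=2^{o(k)}$.
Fix $\eta>0$, and put $m:=c_\eta n$ and $\ell:=\lceil\eta n\rceil$.
Then $k(n,m,\ell)$ is linear in $n$, so $2^\ell>f(k(n,m,\ell))$ for large $n$.
We sparsify the input formula and apply the circuit of Lemma~\ref{lem:fs} to each resulting formula, accepting if all copies accept.
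For large $n$, this recognizes unsatisfiability with nondeterministic circuits of size $2^{O(\eta n)}$, where the hidden constant does not depend on $\eta$.
As $\eta$ is arbitrary, the non-uniform nondeterministic ETH fails.
\end{proof}

\section{An Approximate Kernel of Polynomial Size}\label{sec:lossy}

To go below the bound~\eqref{eq:size}, we need a modification that may lose colors.
It keeps bases of a vector space, in the spirit of the sparsification by low-degree polynomials of Jansen and Pieterse~\cite{JP}.
Fix an integer $s\ge1$, and put
\[
h:=1+q+\dots+q^q,\qquad D:=\max\{h,2qs\}.
\]
For $b\in B$, let $v(b)$ be the rational vector indexed by the sets $S\subseteq A$ with $|S|\le D$, whose entry is $1$ if $S\subseteq N(b)$ and $0$ otherwise.
Let $B^+$ be the set of vertices in $B$ of degree greater than $qs$.

\paragraph*{Modification 3: Remove spanned vertices.}
For $i=1,\dots,r$, choose a set $B_i\subseteq B^+\setminus(B_1\cup\dots\cup B_{i-1})$ whose vectors form a basis for the span of the vectors of $B^+\setminus(B_1\cup\dots\cup B_{i-1})$.
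Then delete all vertices of $B^+$ that are in no $B_i$.

We apply this modification only once, and we denote the result by $G'$.
For a polynomial $\Phi$ in variables $(x_a)_{a\in A}$, let $\Phi(b)$ be its value at the incidence vector of $N(b)$.
If $\Phi$ has degree at most $D$, then $\Phi(b)$ is a linear function of $v(b)$.
The vector of a deleted vertex lies in the span of each of the $r$ bases. This gives the following property.
\begin{quote}
$(*)$ If $b$ is deleted, $\Phi$ has degree at most $D$, and $\Phi(b)\ne0$, then each of the disjoint sets $B_1,\dots,B_r$ contains a vertex $b'$ with $\Phi(b')\ne0$.
\end{quote}

We first show that the deleted vertices are not needed as restrictions.

\begin{lemma}\label{lem:extend}
Every feasible coloring $\chi'$ of $G'$ extends in polynomial time to a feasible coloring of $G$.
\end{lemma}

\begin{proof}
Let $b$ be a deleted vertex, and let $S\subseteq N(b)$ with $|S|\le h$.
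By $(*)$ for $\Phi=\prod_{a\in S}x_a$, some vertex $b'$ of $G'$ is adjacent to all of $S$.
So $\chi'(b')$ is a set of at most $q$ colors that meets $\chi'(a)$ for all $a\in S$.
In particular, the sets $\chi'(a)$ with $a\in N(b)$ are nonempty, and any $h$ of them have a hitting set of size at most $q$.

Lemma~\ref{lem:helly} therefore finds a hitting set $Q$ of size at most $q$ for all of them.
Give each edge $ab$ a color from $Q\cap\chi'(a)$.
Then $b$ sees at most $q$ colors, and no vertex of $A$ sees a new color.
We treat all deleted vertices in this way.
\end{proof}

Next we show that they are hardly needed as hosts.

\begin{lemma}\label{lem:loss}
We have $\opt(G')\ge\opt(G)-r/s$.
\end{lemma}

\begin{proof}
Take an optimal coloring of $G$.
Call a color \emph{large} if more than $s$ vertices of $A$ see it.
Each vertex of $A$ sees at most $q$ colors, so there are at most $r/s$ large colors.
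If there is none, then $B^+$ is empty and $G'=G$.
Otherwise merge all large colors into one color, named $0$, and call the new coloring $\chi$.
Then $|\chi|\ge\opt(G)-r/s$.

Every nonzero color is seen by at most $s$ vertices of $A$.
Hence each vertex of $B$ has at most $qs$ edges of nonzero color, and each vertex of $B^+$ sees $0$.

Let $H$ be a character graph of $\chi$, and let $B_H$ be the set of vertices of $B$ that it touches.
Then $|B_H|\le r$.
For a deleted vertex $b\in B_H$, put
\[
S:=\{a\in N(b)\mid\chi(ab)\ne0\},\qquad X:=\{a\in A\setminus S\mid 0\notin\chi(a)\},
\]
and consider the polynomial
\[
\Phi:=\prod_{a\in S}x_a\cdot\prod_{i=1}^{qs}\Bigl(i-\sum_{a\in X}x_a\Bigr).
\]
Its degree is at most $2qs$.
All edges at $X$ have nonzero colors, so $|N(b')\cap X|\le qs$ for every $b'\in B$.
Therefore $\Phi(b')\ne0$ holds exactly when $S\subseteq N(b')$ and $N(b')\cap X=\emptyset$.
The vertex $b$ satisfies both conditions.
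By $(*)$, at least $r$ vertices of $B^+$ that remain in $G'$ satisfy them too.
We call these vertices the \emph{substitutes} of $b$.

We choose one substitute for each deleted vertex of $B_H$, in such a way that the chosen vertices are distinct and lie outside $B_H$.
A greedy choice works, because at each step at most $|B_H|-1<r$ vertices of $G'$ are excluded.

If $b'$ is chosen for $b$, we recolor the edges at $b'$.
For $a\in S$, the edge $ab'$ gets the color $\chi(ab)$, and all other edges at $b'$ get the color $0$.
There is at least one edge of the second kind, since $b'$ has degree greater than $qs$.
So $b'$ now sees exactly the colors in $\chi(b)$.
Since $N(b')\cap X=\emptyset$, each $a\in A$ still sees only colors from $\chi(a)$.

The restriction of the new coloring to $G'$ is feasible.
Every edge of $H$ either remains in $G'$ with its color, or its color appears at a chosen substitute.
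Hence $\opt(G')\ge|\chi|$.
\end{proof}

\lossy*

\begin{proof}
Normalize $G$, and then apply Modification~3 with $s:=\lceil2q/\eps\rceil$.
For fixed $q$ and $\eps$, this takes polynomial time by Gaussian elimination.
By~\eqref{eq:matching}, we have $r/s\le\eps\,\opt(G)$.
So Lemmas~\ref{lem:valid} and~\ref{lem:loss} give $\opt(G')\ge(1-\eps)\opt(G)$.
Colorings extend to $G$ by Lemma~\ref{lem:extend} and by copying colors to the deleted twins.

There are at most $(|A|+1)^D$ subsets of $A$ of size at most $D$.
Each of them is the neighborhood of at most $r$ vertices of $B\setminus B^+$, and each $B_i$ has at most $(|A|+1)^D$ vertices.
Thus $G'$ has at most $|A|+2r(|A|+1)^D$ vertices.
The claim follows from $|A|\le2\,\opt(G)$ and $D=O(1/\eps)$.
\end{proof}

\section{A Single-Exponential Algorithm for $q=2$}\label{sec:fpt}

Let $q=2$.
We delete isolated vertices, and by~\eqref{eq:matching} we may assume that $|A|<2k$.
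The algorithm handles restrictions by branching and hosts by dynamic programming.

We divide the edges into \emph{blocks}.
Each vertex $b\in B$ is a block of capacity $2$, which consists of the edges at $b$ and has the neighborhood $N(b)$.
Each edge $e=aa'$ inside $A$ is a block of capacity $1$, with $N(e):=\{a,a'\}$.
The elements of $\Sigma:=A\times\{1,2\}$ are called \emph{slots}.
For $C\subseteq\Sigma$, let $V(C)$ be the set of vertices with a slot in $C$.

\begin{definition}
A \emph{cover} of a block $e$ in a partition $\pi$ of $\Sigma$ is a set of classes $C$ of $\pi$, no more than the capacity of $e$, whose sets $V(C)$ together contain $N(e)$.
The partition is \emph{admissible} if every block has a cover.
\end{definition}

A coarsening of an admissible partition is admissible.
An admissible partition gives a feasible coloring whose colors are classes.
To obtain it, fix a cover of each block, and color each edge of the block with a class of the cover that contains a slot of each of its endpoints in $A$.

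Conversely, let $\chi$ be feasible.
For each $a\in A$, map the two slots of $a$ onto $\chi(a)$.
The preimages of the colors form an admissible partition $\pi_\chi$ with $|\chi|$ classes.

\begin{lemma}\label{lem:branch}
In time $2^{O(k)}|V(G)|^{O(1)}$ we can list $2^{O(k)}$ admissible partitions such that every admissible partition is a coarsening of a listed one.
\end{lemma}

\begin{proof}
Start with the partition into singletons.
If the current partition $\pi$ is admissible, output it.
Otherwise some block $e$ has no cover.
For $a\in N(e)$, let $P(a)$ be the set of the at most two classes that contain a slot of $a$.
Lemma~\ref{lem:helly} finds a set $S\subseteq N(e)$ with $|S|\le7$ such that the sets $P(a)$, $a\in S$, have no hitting set within the capacity of $e$.

Every admissible coarsening of $\pi$ must merge two of the at most $14$ classes that contain a slot of $S$.
Otherwise its cover of $e$ would yield such a hitting set.
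We branch on the at most $\binom{14}{2}$ pairs and merge the chosen pair.
The depth of the recursion is less than $|\Sigma|<4k$.
\end{proof}

It remains to decide how many classes of a coarsening can really occur as colors.
Fix an admissible partition $\pi$ and a labeling $\lambda$ of the blocks with labels from a set $\Lambda$ of size $|\Sigma|$, disjoint from $\Sigma$.
A \emph{color set} is a nonempty union of classes of $\pi$.
A block $e$ \emph{fits} a color set $C$ if $N(e)\subseteq V(C)$.
A block $b\in B$ \emph{fits} a pair $(C,C')$ of disjoint color sets if $N(b)\subseteq V(C)\cup V(C')$ and $b$ has two distinct neighbors $a\in V(C)$ and $a'\in V(C')$.
In both cases the block can be colored with exactly the named sets.

\begin{definition}
A \emph{star} is a weighted subset of $\Sigma\cup\Lambda$ of one of two kinds:
\begin{enumerate}
\item[(i)] a set $C\cup\{\lambda(e)\}$, where $e$ fits $C$, with weight $1$;
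\item[(ii)] a disjoint union of a color set $C$ and $d\ge1$ sets $C_i\cup\{\lambda(e_i)\}$, where $e_i$ fits $(C,C_i)$, with weight $d+1$.
\end{enumerate}
Let $W(\pi,\lambda)$ be the largest total weight of pairwise disjoint stars.
\end{definition}

\begin{lemma}\label{lem:stars}
We always have $W(\pi,\lambda)\le\opt(G)$.
If $\chi$ is feasible and $\pi_\chi$ is a coarsening of $\pi$, then there is a set $\mathcal E$ of at most $|\Sigma|$ blocks such that $W(\pi,\lambda)\ge|\chi|$ whenever $\lambda$ is injective on $\mathcal E$.
\end{lemma}

\begin{proof}
Take pairwise disjoint stars.
Their color sets and the remaining classes of $\pi$ form a coarsening of $\pi$, which is admissible.
The blocks named in the stars have distinct labels, so they are distinct.
Color each of these blocks with exactly the sets that it fits, and color all other blocks according to a cover.
The coloring is feasible, and every color set of the stars occurs.
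This proves the first claim.

For the second claim, let $\mathcal E$ be a minimal set of blocks on which all colors of $\chi$ occur.
Each $e\in\mathcal E$ has a color that occurs on no other block of $\mathcal E$.
Fix one such color and call it the \emph{own} color of $e$.
In particular, $|\mathcal E|\le|\chi|\le|\Sigma|$.

If $e$ has a second color, call it the \emph{center} of $e$.
Every color is an own color or a center, and no color is both.
Identify the colors with the classes of $\pi_\chi$, which are color sets.
Each block of $\mathcal E$ with one color gives a star of kind (i).
The blocks with a common center give a star of kind (ii).
If $\lambda$ is injective on $\mathcal E$, these stars are disjoint and have total weight $|\chi|$.
\end{proof}

\begin{lemma}\label{lem:dp}
The value $W(\pi,\lambda)$ can be computed in time $2^{O(k)}|V(G)|^{O(1)}$.
\end{lemma}

\begin{proof}
Put $\Omega:=\Sigma\cup\Lambda$, so that $|\Omega|<8k$.
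Given nonnegative weights $\omega$ on the nonempty subsets of $\Omega$, let $F(X)$ be the largest total weight of pairwise disjoint subsets of $X$.
We have $F(\emptyset)=0$ and
\[
F(X)=\max_{\emptyset\ne Z\subseteq X}\bigl(\omega(Z)+F(X\setminus Z)\bigr).
\]
So all values of $F$ can be found in $O(3^{|\Omega|})$ steps.

First, for each color set $C$, give weight $1$ to the sets $C'\cup\{\lambda(e)\}$ for which $e$ fits $(C,C')$, and weight $0$ to all other sets.
Denote the resulting function by $F_C$.
Second, give each set $Z$ the largest of the following values: $0$; the value $1$, if $Z$ is a star of kind (i); and $1+F_C(Z\setminus C)$, for each color set $C\subseteq Z$ with $F_C(Z\setminus C)\ge1$.
This is the largest weight of a star inside $Z$ whenever it is positive, or else a lower bound for it, and it is at least the weight of $Z$ if $Z$ is a star.
Hence $F(\Omega)=W(\pi,\lambda)$ for these weights.
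\end{proof}

\singleexp*

\begin{proof}
We choose the labelings by color coding~\cite{AYZ,NSS}.
For $M$ objects and $\kappa$ labels, one can construct in time $2^{O(\kappa)}M^{O(1)}$ a family of labelings such that every set of at most $\kappa$ objects is labeled injectively by some member.
Take such a family for the blocks, with $\kappa=|\Sigma|$.
Compute $W(\pi,\lambda)$ for every partition $\pi$ from Lemma~\ref{lem:branch} and every labeling $\lambda$ of the family.
By Lemma~\ref{lem:stars}, the largest value is $\opt(G)$.
The time bound follows from Lemmas~\ref{lem:branch} and~\ref{lem:dp}.

Lemma~\ref{lem:dnf} reduces $3$-SAT with $n$ variables and $m$ clauses to an instance with $k=O(n+m)$.
Together with the sparsification lemma, this gives the lower bound.
\end{proof}

\section{Planar Graphs}\label{sec:planar}

Let $\cp(G)$ be the largest number of vertex-disjoint cycles in $G$.
A subcubic graph that is normalized in the sense of~\cite{MPRRV} has no vertices of degree two, and on such graphs the colors can be counted exactly.
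The connection between subcubic graphs and disjoint cycles goes back to Czap~\cite{Czap}.
We include a short proof of the form that we need.

\begin{lemma}\label{lem:cubic}
If $G$ has $n$ vertices, all of degree $1$ or $3$, and all capacities are $2$, then the optimum is $n/2+\cp(G)$.
\end{lemma}

\begin{proof}
A \emph{splitting} keeps two edges at each vertex of degree $3$ and moves the third edge to a new leaf.
The result has maximum degree two and exactly $n$ leaves.
So it consists of $n/2$ paths and some cycles, and these cycles are vertex-disjoint cycles of $G$.

Given a feasible coloring, we can keep two edges of equal color at every vertex of degree $3$.
Then all components are monochromatic, so there are at most $n/2+\cp(G)$ colors.
Conversely, there is a splitting that preserves $\cp(G)$ disjoint cycles.
Giving each of its components a different color is feasible in $G$.
\end{proof}

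The hardness of packing cycles is well studied, see for example~\cite{CPR}.
We need planarity and maximum degree three at the same time, so we give a direct reduction.

\begin{lemma}\label{lem:cp}
Computing $\cp(G)$ is $\mathsf{NP}$-hard on planar graphs whose degrees are all $1$ or $3$.
\end{lemma}

\begin{proof}
Computing the independence number $\alpha(P)$ of a planar graph $P$ of maximum degree three is $\mathsf{NP}$-hard~\cite{GJ}.
Fix an embedding of $P$.
Replace each vertex $v$ by a hexagon $C_v$.
On $C_v$, reserve pairwise disjoint edges for the edges at $v$, in the order of the embedding.

Replace each edge $uv$ by a ladder with rungs numbered $0,\dots,6$, drawn along $uv$.
Rungs $0$ and $6$ are the reserved edges of $C_u$ and $C_v$, and the \emph{inner} rungs $1,\dots,5$ are new.
Rungs $i-1$ and $i$ are joined by a pair $R_i$ of \emph{rail} edges, which together with the two rungs forms a $4$-cycle, called \emph{cell}~$i$.
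Finally, attach a leaf to every vertex of degree two.
The resulting graph $G$ is planar, and its degrees are $1$ and $3$.

The intersection graph of the hexagons and cells is $P$ with every edge subdivided six times.
Subdividing an edge twice raises the independence number by exactly one.
So the largest number of disjoint hexagons and cells is $\alpha(P)+3|E(P)|$.
It remains to show that every family $\mathcal C$ of disjoint cycles can be replaced by at least as many disjoint hexagons and cells.

The edges that leave inner rung $i$ are those of $R_i\cup R_{i+1}$.
Hence, for a fixed cycle and a fixed ladder, the number of edges that the cycle uses from $R_i$ has the same parity for all $i$.
We say that the cycle \emph{crosses} the ladder if this parity is odd.
At most two cycles of $\mathcal C$ cross any given ladder.

Let $C\in\mathcal C$ be a cycle that crosses no ladder.
If $C$ uses no rail edge, it is a hexagon.
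Otherwise it uses both edges of some $R_i$.
Then it contains all four vertices of that cell, and we replace it by the cell.
Moreover, $C$ uses no rail edge of a ladder that another cycle of $\mathcal C$ crosses, since the other cycle occupies one edge of each $R_i$.
Consequently, $C$ and its replacement avoid the inner rungs of every crossed ladder.

We now delete all cycles that cross a ladder, and we add cells $2$ and $4$ of each crossed ladder.
The cycles remain disjoint, and their number does not decrease.
Thus $\cp(G)=\alpha(P)+3|E(P)|$.
\end{proof}

\planar*

\begin{proof}
Let $G$ be a planar graph with $n$ vertices, all of degree $1$ or $3$.
Attach $q-2$ leaves to each vertex, and call the result $G^+$.
This graph is planar and has maximum degree at most $q+1$.
Applying Modification~1 to the new leaves turns $G^+$ into $G$ with all capacities equal to $2$.
By Lemmas~\ref{lem:valid} and~\ref{lem:cubic},
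\[
\opt(G^+)=(q-2)n+n/2+\cp(G).
\]
The theorem now follows from Lemma~\ref{lem:cp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A.~Adamaszek and A.~Popa. Approximation and hardness results for the maximum edge $q$-coloring problem. \emph{J. Discrete Algorithms}, 2016.

\bibitem{AYZ} N.~Alon, R.~Yuster and U.~Zwick. Color-coding. \emph{J. ACM} 42, 1995.

\bibitem{Bol} B.~Bollob\'as. On generalized graphs. \emph{Acta Math. Acad. Sci. Hungar.} 16, 1965.

\bibitem{CPR} A.~Caprara, A.~Panconesi and R.~Rizzi. Packing cycles in undirected graphs. \emph{J. Algorithms} 48, 2003.

\bibitem{CGIMPS} M.~Carmosino, J.~Gao, R.~Impagliazzo, I.~Mihajlin, R.~Paturi and S.~Schneider. Nondeterministic extensions of the Strong Exponential Time Hypothesis and consequences for non-reducibility. \emph{ITCS}, 2016.

\bibitem{Czap} J.~Czap. $M_i$-edge colorings of graphs. \emph{Applied Mathematical Sciences} 5, 2011.

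\bibitem{DLS} M.~Dom, D.~Lokshtanov and S.~Saurabh. Kernelization lower bounds through colors and IDs. \emph{ACM Trans. Algorithms} 11, 2014.

\bibitem{DL} Z.~Dvo\v{r}\'ak and A.~Lahiri. Maximum edge colouring problem on graphs that exclude a fixed minor. arXiv:2307.02314, 2023.

\bibitem{ESS} P.~Erd\H{o}s, M.~Simonovits and V.~T.~S\'os. Anti-Ramsey theorems. In \emph{Infinite and Finite Sets}, 1975.

\bibitem{FZW} W.~Feng, L.~Zhang and H.~Wang. Approximation algorithm for maximum edge coloring. \emph{Theoret. Comput. Sci.} 410, 2009.

\bibitem{FS} L.~Fortnow and R.~Santhanam. Infeasibility of instance compression and succinct PCPs for NP. \emph{J. Comput. System Sci.} 77, 2011.

\bibitem{GJ} M.~R.~Garey and D.~S.~Johnson. The rectilinear Steiner tree problem is NP-complete. \emph{SIAM J. Appl. Math.} 32, 1977.

\bibitem{GKM} P.~Goyal, V.~Kamat and N.~Misra. On the parameterized complexity of the maximum edge 2-coloring problem. \emph{MFCS}, 2013. arXiv:1306.2931.

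\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63, 2001.

\bibitem{JP} B.~M.~P.~Jansen and A.~Pieterse. Optimal sparsification for some binary CSPs using low-degree polynomials. \emph{ACM Trans. Comput. Theory} 11, 2019.

\bibitem{LPRS} D.~Lokshtanov, F.~Panolan, M.~S.~Ramanujan and S.~Saurabh. Lossy kernelization. \emph{STOC}, 2017.

\bibitem{MPS} R.~Mathew, F.~Panolan and Seshikanth. Parameterized algorithms and hardness for the maximum edge $q$-coloring problem. \emph{FSTTCS}, 2024.

\bibitem{MPRRV} T.~M\"omke, A.~Popa, A.~Roshany-Tabrizi, M.~Ruderer and R.~Vincze. Approximating maximum edge 2-coloring by normalizing graphs. \emph{Discrete Math. Theor. Comput. Sci.} 27:2, 2025. arXiv:2403.06691.

\bibitem{NSS} M.~Naor, L.~J.~Schulman and A.~Srinivasan. Splitters and near-optimal derandomization. \emph{FOCS}, 1995.

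\bibitem{RGC} A.~Raniwala, K.~Gopalan and T.~Chiueh. Centralized channel assignment and routing algorithms for multi-channel wireless mesh networks. \emph{Mobile Computing and Communications Review} 8, 2004.

\end{thebibliography}

\end{document}
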